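# A Short Proof for the Helleseth–Kholosha Binomial Bent Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Helleseth and Kholosha that $f(x)=\mathrm{Tr}_{4k}\big(x^{p^{3k}+p^{2k}-p^k+1}+x^2\big)$ is weakly regular bent for every odd prime $p$, including their formula for all its Walsh coefficients. The function $\omega^{f}$ is expanded over a set of diagonal quadratic forms that are permuted by the Walsh transform, up to a sign and a linear change of variable. Orthogonality of additive characters is the only fact needed about exponential sums. The proof also shows that the dual of $f$ is linearly equivalent to $-f$.

## 1 Introduction

Bent functions, defined by Rothaus in the Boolean case, were carried over to larger alphabets by Kumar, Scholtz and Welch [1]. In odd characteristic, quadratic bent functions are easy to handle by completing the square. For a nonquadratic function, both proving bentness and finding the dual can take considerable work.

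Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. Write $\mathrm{Tr}^n_k$ for the trace from $\mathrm{GF}(p^n)$ to $\mathrm{GF}(p^k)$ and put $\mathrm{Tr}_n=\mathrm{Tr}^n_1$. The *Walsh transform* of $f:\mathrm{GF}(p^n)\to\mathrm{GF}(p)$ is

$$S_f(b)=\sum_{x\in\mathrm{GF}(p^n)}\omega^{f(x)-\mathrm{Tr}_n(bx)}\ .$$

One calls $f$ *bent* if $|S_f(b)|^2=p^n$ for all $b$. It is *weakly regular* with *dual* $f^*:\mathrm{GF}(p^n)\to\mathrm{GF}(p)$ if $S_f(b)=\varepsilon p^{n/2}\omega^{f^*(b)}$, where $|\varepsilon|=1$ and $\varepsilon$ does not depend on $b$.

Helleseth and Kholosha [2, Theorem 1] showed that $f(x)=\mathrm{Tr}_n\big(x^{p^{3k}+p^{2k}-p^k+1}+x^2\big)$ with $n=4k$ is weakly regular bent, and they expressed $S_f(b)$ through the unique solution in $\mathrm{GF}(p^k)$ of a certain equation. They use Gauss sums to reduce $S_f(b)$ to a signed sum over the subgroup of order $p^{2k}+1$. Its evaluation takes a second-moment argument for an auxiliary exponential sum, a count of squares and nonsquares on hyperplanes, and a study of two polynomials by a substitution in $\mathrm{GF}(p^{8k})$. In [3] they examined $S_f(0)$ for the same binomial with arbitrary coefficients. We know of no proof of the theorem other than the one in [2].

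Here we prove the whole theorem without any of these steps. We write $\omega^f$ as a sum of exponentials of quadratic forms and complete the square in each term. The result is a sum of the same shape, which gives $S_f(b)$ in closed form. A direct calculation then identifies this value with the one in [2] and proves the uniqueness asserted there. We have not found the closed form of the dual in the literature.

Some ingredients are borrowed. The passage to the equivalent exponent $p^{3k}-p^{2k}+p^k+1$ is noted in [2, 3]. Character sums over the lines of a spread go back to Dillon [4]. Boolean bent functions defined piecewise on cyclotomic classes were studied by Xie, Li, Wang and Zeng [5], and we view $f$ in a similar way. Proposition 2 below is standard and is proved only for completeness.

## 2 Preliminary Results

Throughout, $n=4k$ and $q=p^k$. For $z\in\mathrm{GF}(q^2)$ put $\chi(z)=\omega^{\mathrm{Tr}_{2k}(z)}$, so that $\chi(z^q)=\chi(z)$. Let $\delta(0)=1$ and $\delta(x)=0$ for $x\neq0$. Define

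$$U=\{\lambda\in\mathrm{GF}(q^2)\mid\lambda^{q+1}=1\}\quad\text{and}\quad V=\{v\in\mathrm{GF}(q^4)\mid v^{q^2}=-v\}\ .$$

The group $U$ contains $-1$ and consists of the $(q-1)$-th powers in $\mathrm{GF}(q^2)^*$. In particular, its elements are squares in $\mathrm{GF}(q^2)$.

We have $\mathrm{GF}(q^4)=\mathrm{GF}(q^2)\oplus V$, and a product of two elements of $V$ lies in $\mathrm{GF}(q^2)$. Elements $x,b\in\mathrm{GF}(q^4)$ will always be written as

$$x=u+v\ ,\qquad b=r+s\qquad\text{with } u,r\in\mathrm{GF}(q^2)\text{ and } v,s\in V\ .$$

Then

$$x^{q^2+1}=u^2-v^2\quad\text{and}\quad\mathrm{Tr}^n_{2k}(bx)=2ru+2sv\ .\tag{1}$$

Since $v\mapsto v^q$ permutes $V$, the map $\pi(b)=r+s^q$ is a $\mathrm{GF}(q)$-linear permutation of $\mathrm{GF}(q^4)$. Finally, define

$$G(x)=\mathrm{Tr}^{2k}_k\big(u^2+v^2(u^2-v^2)^{q-1}\big)\quad\text{and}\quad g(x)=\mathrm{Tr}_k(G(x))\ .$$

We will see in Section 3 that the binomial $f$ is equal to $4g$.

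**Proposition 1.** *Let $M$ be the set of pairs $(\alpha,\beta)$ of nonzero elements of $\mathrm{GF}(q^2)$ with*

$$\alpha^{q+1}=\beta^{q+1}\quad\text{and}\quad\alpha+\beta=1+\alpha/\beta^q\ .\tag{2}$$

*Then $(\alpha,\beta)\mapsto(1/\alpha,1/\beta^q)$ permutes $M$, and for every $x\in\mathrm{GF}(q^4)$,*

$$\sum_{(\alpha,\beta)\in M}\chi(\alpha u^2+\beta v^2)=q\,\omega^{g(x)}+q^2\delta(x)-1\ .\tag{3}$$

*Proof.* The map is an involution and preserves the first condition in (2). Dividing the second condition by $\alpha$ gives $1/\alpha+1/\beta^q=1+\beta/\alpha$, which is the second condition for the pair $(1/\alpha,1/\beta^q)$. This proves the first claim.

For $\lambda=a^{q-1}\in U$, where $a\in\mathrm{GF}(q^2)^*$, let

$$T_\lambda=\{t\in\mathrm{GF}(q^2)\mid t+\lambda t^q=0\}=\{t\in\mathrm{GF}(q^2)\mid\mathrm{Tr}^{2k}_k(at)=0\}\ .$$

This is the orthogonal complement of the line $a\,\mathrm{GF}(q)$ under the trace form. Hence, for $m\in\mathrm{GF}(q^2)$, the sum $\sum_{t\in T_\lambda}\chi(tm)$ equals $q$ if $m\in a\,\mathrm{GF}(q)$, that is, if $m^q=\lambda m$, and equals zero otherwise. Taking $m=u^2-v^2$, we get

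$$\sum_{\lambda\in U}\sum_{t\in T_\lambda}\chi\big(u^2+\lambda v^2+t(u^2-v^2)\big)=q\,\omega^{g(x)}+q^2\delta(x)\ .\tag{4}$$

Indeed, if $x\ne0$ then $m\neq0$ by (1) and only $\lambda=m^{q-1}$ contributes. If $x=0$ then both sides are $q(q+1)$.

Now put $\alpha=1+t$ and $\beta=\lambda-t$. The summand in (4) becomes $\chi(\alpha u^2+\beta v^2)$, and the summation conditions become

$$\lambda=\alpha+\beta-1\in U\quad\text{and}\quad\beta=\lambda\alpha^q\ .$$

For $\alpha=0$ the only solution is $(\alpha,\beta)=(0,0)$, which contributes $1$. For $\alpha\neq0$ the conditions say that $\alpha+\beta-1=\beta/\alpha^q\in U$. This is (2), because $\beta/\alpha^q\in U$ means $\alpha^{q+1}=\beta^{q+1}$, and then $\beta/\alpha^q=\alpha/\beta^q$. Thus (4) gives (3). $\square$

**Proposition 2.** *For any $(\alpha,\beta)\in M$ and $b\in\mathrm{GF}(q^4)$,*

$$\sum_{x\in\mathrm{GF}(q^4)}\chi(\alpha u^2+\beta v^2)\,\omega^{-\mathrm{Tr}_n(bx)}=-q^2\chi\big(-r^2/\alpha-s^2/\beta\big)\ .$$

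*Proof.* By (1), the summand is $\chi(\alpha u^2+\beta v^2-2ru-2sv)$. Replacing $u$ by $u+r/\alpha$ and $v$ by $v+s/\beta$ reduces the claim to the case $b=0$. Since $-\beta/\alpha\in U$, we have $\beta=-\alpha c^2$ for some $c\in\mathrm{GF}(q^2)^*$. Replacing $v$ by $v/c$, the sum for $b=0$ becomes

$$\sum_{x\in\mathrm{GF}(q^4)}\chi\big(\alpha x^{q^2+1}\big)=1+(q^2+1)\sum_{z\in\mathrm{GF}(q^2)^*}\chi(\alpha z)=-q^2\ .\qquad\square$$

These two propositions suffice to prove bentness and to find the dual. The next one serves to put the answer in the form stated in [2].

**Proposition 3.** *For any $b\in\mathrm{GF}(q^4)$, the equation*

$$b^{q^2+1}+(b^2+y)^{(q^2+1)/2}+b^{q(q^2+1)}+(b^2+y)^{q(q^2+1)/2}=0\tag{5}$$

*has exactly one solution $y\in\mathrm{GF}(q)$, namely $y=-G(\pi(b))$.*

*Proof.* Every square $c$ of $\mathrm{GF}(q^2)$ satisfies $c^{(q^2+1)/2}=c$, and this covers all $c$ in $\mathrm{GF}(q)$ or in $U$. So for $b=0$ the equation is $2y=0$ and the claim holds.

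Let $b\neq0$. Then $D=r^2-s^{2q}=\pi(b)^{q^2+1}$ is nonzero, and we put $\mu=D^{q-1}\in U$. The identity $\mu D=D^q$ reads $r^{2q}+\mu s^{2q}=\mu r^2+s^2$, whence

$$G(\pi(b))=r^2+\mu s^{2q}+r^{2q}+s^2/\mu=(1+\mu)(r^2+s^2/\mu)\ .\tag{6}$$

Equation (5) says that $e+e^q=0$, where

$$e=r^2-s^2+(b^2+y)^{(q^2+1)/2}\ .$$

First, take $y=-G(\pi(b))$. By (6), $b^2+y=-\mu(r-s/\mu)^2$. Since $-\mu\in U$, (1) gives

$$e=r^2-s^2-\mu(r^2-s^2/\mu^2)=(1-\mu)r^2-(1-\mu^q)s^2\in\mathrm{GF}(q^2)\ .$$

Raising the last term to the power $q$ does not change its trace. Therefore

$$e+e^q=\mathrm{Tr}^{2k}_k\big((1-\mu)D\big)=\mathrm{Tr}^{2k}_k(D-D^q)=0\ ,$$

and $y$ is a solution.

Conversely, let $y\in\mathrm{GF}(q)$ be any solution and put $z=(y+e)/2$. Then $z^q=(y-e)/2$ and $z\in\mathrm{GF}(q^2)$. Also $z\neq0$, since otherwise $y=e=0$, whereas $y=0$ gives $e=2b^{q^2+1}\neq0$. By (1),

$$(e-r^2+s^2)^2=(b^2+y)^{q^2+1}=(r^2+s^2+y)^2-4r^2s^2\ .$$

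This simplifies to $e^2-y^2=2r^2(y+e)+2s^2(y-e)$, that is,

$$z^{q+1}+r^2z+s^2z^q=0\ .\tag{7}$$

Subtracting from (7) its $q$-th power gives $Dz=D^qz^q$, so $z=\mu z^q$. Dividing (7) by $z$ now gives $z^q=-(r^2+s^2/\mu)$. Hence $y=z+z^q=(1+\mu)z^q=-G(\pi(b))$ by (6). $\square$

## 3 The Binomial Bent Function and Its Dual

We can now prove [2, Theorem 1]. The last assertion below is an addition to it.

**Theorem 1.** *Let $p$ be an odd prime, $n=4k$ and $q=p^k$. The function*

$$f(x)=\mathrm{Tr}_n\big(x^{p^{3k}+p^{2k}-p^k+1}+x^2\big)$$

*on $\mathrm{GF}(p^n)$ is weakly regular bent. For every $b\in\mathrm{GF}(p^n)$, equation (5) has a unique solution $x_0$ in $\mathrm{GF}(p^k)$, and*

$$S_f(b)=-p^{2k}\omega^{\mathrm{Tr}_k(x_0)/4}\ .$$

*Explicitly, $x_0=-G(\pi(b))$, and the dual of $f$ is*

$$f^*(b)=-f\left(\frac{b+b^q+b^{q^2}-b^{q^3}}{8}\right)\ .$$

*Proof.* We first check that $f=4g$. Both functions vanish at zero. For $x\neq0$, put $m=x^{q^2+1}=u^2-v^2$ and $\lambda=m^{q-1}$. Since

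$$q(q^3+q^2-q+1)\equiv(q^2+1)(q-1)+2\pmod{q^4-1}\ ,$$

the $q$-th power of the first monomial in $f$ is $\lambda x^2$. Therefore

$$\begin{aligned}
f(x)&=\mathrm{Tr}_n\big((1+\lambda)x^2\big)=2\,\mathrm{Tr}_{2k}\big((1+\lambda)(u^2+v^2)\big)\\
&=4\,\mathrm{Tr}_{2k}(u^2+\lambda v^2)+2\,\mathrm{Tr}_{2k}(\lambda m-m)=4g(x)\ ,
\end{aligned}$$

where the last step uses $\lambda m=m^q$.

Now multiply (3) by $\omega^{-\mathrm{Tr}_n(bx)}$ and sum over $x$. By Proposition 2,

$$\begin{aligned}
qS_g(b)+q^2-q^4\delta(b)&=-q^2\sum_{(\alpha,\beta)\in M}\chi\big(-r^2/\alpha-s^2/\beta\big)\\
&\overset{(*)}{=}-q^2\sum_{(\alpha,\beta)\in M}\chi\big(-\alpha r^2-\beta s^{2q}\big)\\
&=-q^2\big(q\,\omega^{-g(\pi(b))}+q^2\delta(b)-1\big)\ .
\end{aligned}$$

In $(*)$ we used $\chi(-s^2/\beta)=\chi(-s^{2q}/\beta^q)$ and then the permutation of $M$ from Proposition 1. The last line is the complex conjugate of (3) at the point $\pi(b)=r+s^q$, which is zero only when $b=0$. The terms $q^2-q^4\delta(b)$ cancel, leaving

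$$S_g(b)=-q^2\omega^{-g(\pi(b))}\ .$$

Since $g(cx)=c^2g(x)$ for $c\in\mathrm{GF}(p)$, we have $f(x)=g(2x)$ and so

$$S_f(b)=S_g(b/2)=-q^2\omega^{-g(\pi(b))/4}\ .$$

Thus $f$ is weakly regular bent. By Proposition 3, $x_0=-G(\pi(b))$ is the unique solution of (5) in $\mathrm{GF}(q)$, and the exponent above is $\mathrm{Tr}_k(x_0)/4$. The same exponent equals $-f(\pi(b)/4)$, and $\pi(b)=(b+b^q+b^{q^2}-b^{q^3})/2$ gives the formula for $f^*$. $\square$

The special case solved at the end of [2] also follows. If $b^2\in\mathrm{GF}(q^2)$ then $r=0$ or $s=0$, and in either case the definition of $G$ gives $x_0=-\mathrm{Tr}^{2k}_k(b^2)$.
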